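\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Pseudoconvex domains of constant positive Bergman curvature]{Pseudoconvexity and prescribed symmetry for domains with Bergman metric of constant positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier-Mudaliar-Zuo found uncountably many inequivalent domains in $\C^n$, $n\ge3$, with trivial automorphism group and Bergman metric of constant holomorphic sectional curvature $2$. Their domains are not pseudoconvex, and Huang-Li conjectured that no pseudoconvex domain has a Bergman metric of constant positive holomorphic sectional curvature. We construct such an uncountable family of pseudoconvex domains for every $n\ge4$, which disproves the conjecture. For $n\ge7$, the Bergman space can be made to separate points. For smooth domains, we extend the abundance theorem to all $n\ge2$ and all curvatures $2/q$, and we determine exactly which automorphism groups occur when the Bergman space consists of the polynomials of degree at most $q$.
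\end{abstract}
\maketitle

\section{Introduction}

The Bergman metric of a domain $\Omega\subset\C^n$ is the pull-back of the Fubini-Study metric under the map given by an orthonormal basis of the Bergman space $A^2(\Omega)$. If this metric has constant positive holomorphic sectional curvature, then $A^2(\Omega)$ is finite-dimensional and the curvature equals $2/q$ for an integer $q\ge1$; see \cite{HL1,BGNX}. Following work of Wiegerinck \cite{W}, examples of curvature $2$ were given by Huang-Li \cite{HL1} in $\C^2$ and by Hayashida-Kamimoto \cite{HK} in $\C^n$; see also \cite{HKT}. Bhat-Ganguly-Nandi-Xiao \cite{BGNX} realized each value $2/q$ by uncountably many domains in every dimension $n\ge2$. These examples are Reinhardt, with Bergman space
\[
\mathcal P_{\le q}=\Span\{z^\alpha:|\alpha|\le q\}.
\]
Heier-Mudaliar-Zuo \cite[Theorem 1.4]{HMZ} showed that no symmetry is needed. For $n\ge3$ and $\frac2{n-1}<a\le\frac3{n-1}$, they placed uncountably many inequivalent smooth domains of curvature $2$, all with trivial automorphism group, between any two of the domains
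\[
D_{a,t}=\bigl\{z\in\C^n:\bigl||z_k|^2-|z_n|^2\bigr|<t(1+|z_n|^2)^{-a}\text{ for }k<n\bigr\},\qquad t>0.
\]

Every holomorphic function on $D_{a,t}$ extends to $\C^n$, so none of their domains is pseudoconvex. Huang-Li \cite{HL1} conjectured that a pseudoconvex domain in $\C^n$ never has a well-defined Bergman metric of constant positive holomorphic sectional curvature. They later found Stein manifolds with such a metric \cite{HL2}, but those are not domains in $\C^n$, and their Bergman spaces do not separate points. Yuan \cite{Y} recently constructed the first pseudoconvex domains with nonzero finite-dimensional Bergman space. Their Bergman forms are degenerate, and \cite{Y} records the conjecture of Huang-Li as open. Our first main theorem disproves it.

\begin{theorem}[Abundance of pseudoconvex domains]\label{main1}
For every $n\ge4$, there are uncountably many pairwise biholomorphically inequivalent pseudoconvex domains $\Omega\subset\C^n$ with trivial automorphism group whose Bergman metric is well defined and has constant holomorphic sectional curvature $2$.

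If $n\ge7$, they can be chosen so that $A^2(\Omega)=h\cdot\mathcal P_{\le1}$ for a zero-free holomorphic function $h$ on $\Omega$. The Bergman map is then an embedding onto an open subset of $\PP^n$.
\end{theorem}

Our domains fiber over Yuan's domain in $\C^2$, and the fibers are algebraic varieties. All $L^2$ forms on a fiber come from quotients of it that do not vary with the base point, which keeps the Bergman space finite-dimensional. The relative position of these quotients does vary, and this makes the Bergman form nondegenerate. Abelian covers whose eigenspaces of forms each involve only some of the variables are familiar from the threefold of Ein-Lazarsfeld \cite{EL}.

Theorem \ref{main1} makes no claim of boundary smoothness. We do not settle the conjecture for $n=2,3$, nor whether a pseudoconvex domain can have curvature $2/q$ with $q\ge2$.

For smooth domains without pseudoconvexity, our second main theorem covers all dimensions and all curvatures. Call a closed subgroup $G\subset U(n)$ \emph{admissible} if it is not transitive on the unit sphere and contains every unitary map that carries each $G$-orbit onto itself.

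\begin{theorem}[Prescribed symmetry]\label{main2}
Let $n\ge2$ and $q\ge1$.
\begin{enumerate}
\item If $\Omega\subset\C^n$ is a domain with $A^2(\Omega)=\mathcal P_{\le q}$, then $\Aut(\Omega)$ is conjugate under an affine map to an admissible group.
\item For every admissible $G$, there are uncountably many pairwise biholomorphically inequivalent smooth domains $\Omega\subset\C^n$ with $\Aut(\Omega)=G$, $A^2(\Omega)=\mathcal P_{\le q}$, and
\[
K_\Omega(z,z)=\frac{(n+q)!}{\pi^nq!}\,(1+|z|^2)^q.
\]
Their Bergman metrics have constant holomorphic sectional curvature $2/q$.
\end{enumerate}
\end{theorem}

All finite subgroups of $U(n)$ are admissible, and every compact Lie group occurs once $n$ is large (Remark \ref{groups}). For bounded domains, compact Lie groups were realized in \cite{BD,SZ}. We also obtain the sandwich form of \cite[Theorem 1.4]{HMZ} in the missing dimension $n=2$.

\begin{proposition}\label{sandwich}
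Let $n\ge2$, $a>\frac2{n-1}$, and $0<t_1<t_2$. There are uncountably many pairwise biholomorphically inequivalent smooth domains $\Omega$ with $D_{a,t_1}\subset\Omega\subset D_{a,t_2}$ and trivial automorphism group. If $a\le\frac3{n-1}$, their Bergman metrics have constant holomorphic sectional curvature $2$.
\end{proposition}

Section \ref{defs} collects definitions and tools. Sections \ref{four} and \ref{seven} contain the two pseudoconvex constructions, and Section \ref{breaking} deduces Theorem \ref{main1}. Sections \ref{smooth} and \ref{last} prove Theorem \ref{main2} and Proposition \ref{sandwich}.

\section{Definitions and tools}\label{defs}

A \emph{domain} is a nonempty connected open set. An open set is \emph{smooth} if it has a $C^\infty$ defining function with nonzero differential along the boundary.

\begin{definition}
For a complex manifold $X$ of pure dimension $n$, the \emph{Bergman space} $A^2(X)$ is the Hilbert space of square-integrable holomorphic $n$-forms. On open subsets of $\C^n$, we identify forms with their coefficients. If $A^2(X)$ is finite-dimensional and has no common zero, an orthonormal basis defines the \emph{Bergman map} $\beta_X$ into projective space. When $\beta_X$ is an immersion, the pull-back of the Fubini-Study metric of holomorphic sectional curvature $2$ is the \emph{Bergman metric}.
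\end{definition}

A biholomorphism $F:X\to X'$ induces a unitary map of Bergman spaces, so $\beta_{X'}\circ F=U\circ\beta_X$ for a projective unitary map $U$. Square-integrable holomorphic forms extend across nowhere dense analytic sets, so deleting such a set does not change the Bergman space. The Stein property passes to products, to finite unramified covers, and to complements of hypersurfaces. A domain in $\C^n$ is Stein if and only if it is pseudoconvex.

\begin{lemma}\label{criterion}
Suppose that $A^2(X)=\omega\cdot\Span\{1,\varphi_1,\ldots,\varphi_n\}$, where $\omega$ has no zeros and $\varphi:X\to\C^n$ is locally biholomorphic. Then $X$ is connected, and its Bergman metric is well defined and has constant holomorphic sectional curvature $2$.
\end{lemma}

\begin{proof}
No nonzero element of $A^2(X)$ vanishes on an open set. Multiplying $\omega$ by the indicator function of a component therefore shows that $X$ is connected. The Bergman map is $[1:\varphi]$ followed by a projective linear map, so it is a local biholomorphism into $\PP^n$.
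\end{proof}

Affine-linear functions on $\C^k$ are in \emph{general position} if their zero sets and the hyperplane at infinity are distinct and have normal crossings in $\PP^k$.

\begin{lemma}\label{weights}
Let $L_1,\ldots,L_r$ be in general position on $\C^k$, let $0\le a_i<1$, and put $\delta=\sum a_i$. A function $f$, holomorphic off a proper analytic subset of $\C^k$, is square-integrable for the weight $\prod|L_i|^{-2a_i}$ if and only if it is a polynomial of degree less than $\delta-k$. For $\delta\le k$, this means $f=0$. The ``only if'' part holds for every weight bounded below by a positive multiple of $(1+|w|)^{-2\delta}$.
\end{lemma}

\begin{proof}
The given weight satisfies the lower bound. Under that bound, $f$ extends to an entire function that is square-integrable for $(1+|w|)^{-2\delta}$. Its homogeneous parts are orthogonal for this radial weight, and a nonzero part of degree $d$ has finite norm only if $d+k<\delta$.

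Conversely, let $f$ have degree $d<\delta-k$. Near any point of $\PP^k$, in suitable local coordinates $x_i$, the integrand including the volume density is $O(\prod|x_i|^{-2e_i})$. Each $e_i$ is zero, one of the $a_j$, or the number $d+k+1-\delta$ belonging to the hyperplane at infinity. All of these are less than $1$.
\end{proof}

We often apply this lemma in some of the variables while the others are fixed. Fubini's theorem gives the hypothesis for almost all values of the fixed variables. The conclusion is the vanishing of certain derivatives, so it then holds everywhere.

The next statement is the special case of the Runge tube theorem for a properly embedded hypersurface of $\C^n$. Such a hypersurface has trivial normal bundle.

\begin{theorem}[Forstneri\v c-Wold {\cite[Theorem 1.1]{FW}}]\label{tubes}
If $n\ge2$ and $M\subset\C^n$ is a closed connected complex submanifold of codimension one, then $M\times\C$ is biholomorphic to a domain in $\C^n$.
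\end{theorem}

Apart from the normalization (2), the following is Yuan's example \cite{Y}. We include a proof for completeness.

\begin{proposition}\label{seed}
There are pseudoconvex domains $B_R\subset\C^2$, $R>1$, and a zero-free holomorphic function $b$ on their union such that
\begin{enumerate}
\item $A^2(B_R)=\C b$;
\item $B_R\cap(-B_R)=\varnothing$;
\item for $R<R'$, we have $B_R\subset B_{R'}$, and the difference has nonempty interior.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=\C/(\mathbb Z+i\mathbb Z)$, and let $\mathcal L\to E$ be the line bundle obtained from $\C^2$ by the identifications
\[
(x,\xi)\sim(x+1,\xi)\sim(x+i,e^{2\pi i\sqrt2}\xi).
\]
It is trivial over the open Riemann surface $E^*=E\setminus\{0\}$, which is a smooth affine plane cubic. By Theorem \ref{tubes}, $\mathcal L|_{E^*}\cong E^*\times\C$ embeds in $\C^2$. Let $B_R$ be the image of $\{1<|\xi|<R\}$, and let $b$ correspond to the form $dx\wedge d\xi/\xi$, which has finite norm on $B_R$. Since $\log|\xi|$ is pluriharmonic on the Stein manifold $E^*\times\C^*$, the domain $B_R$ is Stein. Statement (3) is clear.

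If $f\,dx\wedge d\xi/\xi$ is square-integrable, then $f$ extends across the fiber over $0$. It is therefore bounded on each compact set $\{|\xi|=r\}\subset\mathcal L$. By Liouville's theorem, $f(x,\xi)$ is independent of $x$. Being invariant under an irrational rotation of $\xi$, it is constant. This proves (1).

For (2), consider the odd automorphism
\[
(s_1,s_2)\longmapsto\bigl(s_2,\tfrac58(3s_2-s_2^3)-\tfrac14s_1\bigr)
\]
of $\C^2$. It has attracting fixed points $\pm(1,1)$, with eigenvalues $\pm i/2$. Their basins are disjoint, are interchanged by $s\mapsto-s$, and are biholomorphic to $\C^2$ \cite[Appendix]{RR}. Compose the above embedding with a biholomorphism of $\C^2$ onto one basin.
\end{proof}

We use (1) in the following form, which again follows from Fubini's theorem.

\begin{itemize}
\item[$(*)$] Let $Y$ be a connected complex manifold, and let $F(s,x)$ be holomorphic off a proper analytic subset of $B_R\times Y$. If $F$ is square-integrable for an almost everywhere positive weight that depends only on $x$, then $F=b(s)g(x)$.
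\end{itemize}

Here $g=F(s^0,\cdot)/b(s^0)$ for a generic point $s^0$.

\section{Pseudoconvex domains of constant positive curvature}\label{four}

Fix $n\ge4$ and put $k=n-3$. Choose $L_1,\ldots,L_{2k+3}$ in general position on $\C^k$, and set
\[
Q=L_1L_2,\qquad P=L_3\cdots L_{2k+3}.
\]
For $(u,v,w)\in\C\times\C\times\C^k$, define
\[
f_1=P(w)\bigl(u^6+Q(w)\bigr),\qquad f_2=P(w)(v^6+1),\qquad\Delta=f_1f_2(f_1-f_2).
\]
The manifold
\[
M=\{(u,v,w,y_1,y_2):y_1^2=f_1,\ y_2^2=f_2,\ \Delta\ne0\}
\]
is a four-sheeted unramified cover of $\{\Delta\ne0\}\subset\C^{n-1}$. It is connected because none of $f_1,f_2,f_1f_2$ is a square. For $R>1$, put
\[
X_R=\{(m,\lambda)\in M\times\C^*:\ s:=(\lambda,v-\lambda u)\in B_R\}.
\]

\begin{lemma}\label{embed}
The manifold $X_R$ is Stein and is biholomorphic to an open subset of $\C^n$.
\end{lemma}

\begin{proof}
The map $(s,u,w)$ exhibits $X_R$ as a four-sheeted unramified cover of
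\begin{equation}\label{base}
\{(s,u,w)\in B_R\times\C^{k+1}:s_1\,\Delta(u,s_1u+s_2,w)\ne0\}.
\end{equation}
Hence $X_R$ is Stein.

The function $y_1+y_2$ takes four distinct values over each point of $\{\Delta\ne0\}$. Thus
\[
(u,v,w,\ y_1+y_2+1/\Delta):M\longrightarrow\C^n
\]
is an injective immersion. It is proper: on the preimage of a bounded set, $u,v,w$ are bounded, hence so are $y_1,y_2$, and hence so is $1/\Delta$. Theorem \ref{tubes} now embeds $M\times\C\supset X_R$ in $\C^n$.
\end{proof}

\begin{proposition}\label{space4}
With $\Theta=ds_1\wedge ds_2\wedge du\wedge dw_1\wedge\cdots\wedge dw_k$, we have
\[
A^2(X_R)=b(s)\,\Theta\cdot\Span\Bigl\{\frac1{y_1},\frac u{y_1},\frac{w_1}{y_1},\ldots,\frac{w_k}{y_1},\frac\lambda{y_2},\frac{\lambda v}{y_2}\Bigr\}.
\]
The manifold $X_R$ is connected, its Bergman metric has constant holomorphic sectional curvature $2$, and its Bergman map is at most four-to-one.
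\end{proposition}

\begin{proof}
The sign changes of $y_1$ and $y_2$ act unitarily on $A^2(X_R)$. Every element is therefore an orthogonal sum
\[
F_0\Theta+\frac{F_1}{y_1}\Theta+\frac{F_2}{y_2}\Theta+\frac{F_3P}{y_1y_2}\Theta,
\]
where the $F_j$ are holomorphic on \eqref{base}. The condition on $F_0,\ldots,F_3$ is square-integrability for the respective weights
\[
1,\qquad|f_1|^{-1},\qquad|f_2|^{-1},\qquad|u^6+Q(w)|^{-1}|v^6+1|^{-1}.
\]

Fix $s$ and $u$, and hence $v$. The first and last weights are then bounded below by a positive multiple of $(1+|w|)^{-2}$. Lemma \ref{weights} with $\delta=1\le k$ gives $F_0=F_3=0$.

The second weight is independent of $s$, so $F_1=b(s)g(u,w)$ by $(*)$. Lemma \ref{weights} in the variable $u$, with $\delta=3$, gives $g=g_0(w)+ug_1(w)$. The two terms are orthogonal by the symmetry $u\mapsto-u$. Rescaling $u$ gives
\[
\int_\C\frac{|u|^{2j}}{|u^6+Q|}\,dV(u)=C_j|Q|^{(j-2)/3},\qquad 0<C_j<\infty\quad(j=0,1).
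\]
Thus the remaining condition is that $g_0$ and $g_1$ be square-integrable for $|P|^{-1}|Q|^{-2/3}$ and $|P|^{-1}|Q|^{-1/3}$, respectively. For these weights, $\delta-k$ equals $7/6$ and $5/6$. So the condition holds exactly when $g_0$ is affine-linear and $g_1$ is constant.

For $F_2$, use $v=s_1u+s_2$ as a coordinate in place of $u$. Then
\[
\frac{F_2}{y_2}\Theta=\frac{F_2}{\lambda y_2}\,ds\wedge dv\wedge dw,
\]
and in these coordinates the weight $|f_2|^{-1}$ is independent of $s$. Hence $F_2/\lambda=b(s)g(v,w)$. By Lemma \ref{weights}, with $\delta=3$ in $v$ and $\delta=k+\frac12$ in $w$, the norm is finite exactly when $g\in\Span\{1,v\}$. This proves the formula.

Now put $Z=\lambda y_1/y_2$. The formula has the shape required in Lemma \ref{criterion}, with
\[
\omega=b(s)\Theta/y_1,\qquad\varphi=(u,w,Z,vZ).
\]
The functions $(u,v,w,\lambda)$ are local coordinates on $X_R$, and $y_1/y_2$ is zero-free and independent of $\lambda$. Hence $(u,v,w,Z)$ are local coordinates. Since $Z\ne0$, the map $\varphi$ is locally biholomorphic. Finally, a point of $X_R$ is determined by its image under $\varphi$ and the signs of $y_1,y_2$.
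\end{proof}

Lemma \ref{embed} and Proposition \ref{space4} already disprove the conjecture of Huang-Li for all $n\ge4$.

\section{Separation of points}\label{seven}

Fix $n\ge7$, and put $k=n-4\ge3$ and $N=k+2$. In this section, $u$ and $v$ range over $\C^2$. Choose polynomials
\[
p_0(u),\ p_1(u),\ p_2(v),\ldots,p_k(v)\quad\text{of degrees}\quad 4,\ 2,\ 4,\ 2,\ 3,\ldots,3.
\]
Each is to be a product of affine-linear functions, with all factors in the same variable in general position. Let $\sigma$ be the permutation $(0\ 1)(2\ 3\ \cdots\ k)$, and set
\[
P_j=p_j\,p_{\sigma(j)}^{N-1},\qquad p=p_0\cdots p_k,\qquad\text{so that}\quad P_0\cdots P_k=p^N.
\]
The number $\deg(P_j)/N$ lies in $(3,4)$ for $j=1$ and $j=k$, and in $(2,3]$ for all other $j$. By Lemma \ref{weights}, the holomorphic functions on $\C^2$ that are square-integrable for $|P_j|^{-2/N}$ form the space
\begin{equation}\label{Vj}
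V_j=\begin{cases}\Span\{1,u_1,u_2\},&j=1,\\ \Span\{1,v_1,v_2\},&j=k,\\ \C,&\text{otherwise.}\end{cases}
\end{equation}

For $p(u,v)\ne0$ and $Z\in(\C^*)^k$, define
\[
t_j=Z_j^NP_j/P_0\quad(1\le j\le k),\qquad c=t_1+\cdots+t_k.
\]
Let $Y_R$ be the set of all $(u,v,Z,y)$ with $p\ne0$, $Z\in(\C^*)^k$, $y\in\C^*$, and
\[
y^2=c^2-1,\qquad s:=y(v-u)\in B_R.
\]
The map $(s,u,t,y)$ exhibits $Y_R$ as an unramified cover of the complement of a hypersurface in
\[
B_R\times\C^2\times\{(t,y)\in\C^k\times\C^*:y^2=c^2-1\}.
\]
Its deck group multiplies the $Z_j$ by $N$-th roots of unity. Hence $Y_R$ is a Stein manifold of dimension $n$ with local coordinates $(s,u,t)$. Put
\[
\Theta=ds\wedge du\wedge dt,\qquad\eta=\frac{p}{P_0}\,\frac{Z_1\cdots Z_k}{t_1\cdots t_k}\,\Theta,\qquad\varphi=(Z,\ Z_1u,\ Z_kv).
\]

\begin{proposition}\label{space7}
The map $\varphi:Y_R\to\C^n$ is injective, and
\[
A^2(Y_R)=\frac{b(s)}y\,\eta\cdot\Span\{1,\varphi_1,\ldots,\varphi_n\}.
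\]
Thus $\varphi(Y_R)$ is a pseudoconvex domain with Bergman space $h\cdot\mathcal P_{\le1}$, where $h$ has no zeros, and its Bergman metric has constant holomorphic sectional curvature $2$.
\end{proposition}

\begin{proof}
The value of $\varphi$ determines $(u,v,Z)$, and hence $y$ up to sign. At most one sign is allowed because $B_R\cap(-B_R)=\varnothing$. So $\varphi$ is injective, and therefore biholomorphic onto an open set.

From $P_0\cdots P_k=p^N$ and $N=k+2$, we obtain
\begin{equation}\label{size}
\Bigl|\frac\eta\Theta\Bigr|=|P_0|^{-1/N}\prod_{i=1}^k|t_i|^{1/N-1},\qquad|Z_j|=|t_j|^{1/N}\Bigl|\frac{P_0}{P_j}\Bigr|^{1/N}.
\end{equation}
Under the deck group, each element of $A^2(Y_R)$ splits into an orthogonal sum of forms $F_\alpha Z^\alpha\eta$, where $0\le\alpha_i<N$ and $F_\alpha$ is a holomorphic function of $(s,u,t,y)$.

Fix $(s,u,c,y)$ with $c\ne0$. This also fixes $v=u+s/y$. The variable $t$ ranges over the hyperplane $\sum t_i=c$, a copy of $\C^{k-1}$ on which $t_1,\ldots,t_k$ are in general position. By \eqref{size}, the weight for $F_\alpha$ on this hyperplane is a constant multiple of $\prod|t_i|^{-2a_i}$, where
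\[
a_i=1-\frac{\alpha_i+1}N,\qquad\sum a_i-(k-1)=\frac{2-|\alpha|}N.
\]
Lemma \ref{weights} shows that $F_\alpha=0$ for $|\alpha|\ge2$, and that $F_\alpha$ is constant on the hyperplane for $|\alpha|\le1$.

With $Z_0=1$, we are left with forms $F_j(s,u,c,y)Z_j\eta$, $0\le j\le k$. The integral of the weight over the hyperplane is finite, and its dependence on $c$ is found by rescaling $t$. By \eqref{size}, the squared norm of the $j$-th form is therefore a positive constant times
\[
\int|F_j|^2\,|P_j|^{-2/N}\,|c|^{-2e_j}\,dV(s)\,dV(u)\,dV(c),
\]
where $e_0=2/N$, $e_j=1/N$ for $j\ge1$, and both values of $y$ over each $c$ are counted.

Put $x=u$ if $j\le1$ and $x=v$ if $j\ge2$. Replacing the coordinate $u$ by $v=u+s/y$ has Jacobian $1$. In the coordinates $(s,x,c)$, the weight is thus independent of $s$, and $(*)$ gives $F_j=b(s)g(x,c,y)$. Split $g$ into its even and odd parts in $y$, which are orthogonal:
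\[
g=g'(x,c)+g''(x,c)/y.
\]
Their weights in $c$ are $|c|^{-2e_j}$ and $|c|^{-2e_j}|c^2-1|^{-1}$. Since $0<e_j<1$, Lemma \ref{weights} shows that $g'=0$ and that $g''$ is independent of $c$. The norm is then finite exactly when $g''\in V_j$. The formula follows from \eqref{Vj}, and Lemma \ref{criterion} gives the last assertion.
\end{proof}

\section{Symmetry breaking, Proof of Theorem \ref{main1}}\label{breaking}

\begin{lemma}\label{rigid}
Let $X$ be a connected Stein manifold of dimension $n\ge3$ whose Bergman map is a local biholomorphism $\beta:X\to\PP^n$ with finite fibers. Then there is a hypersurface $H\subset X$ such that $\Aut(X\setminus H)$ is trivial.
\end{lemma}

\begin{proof}
Fix $x_0\in X$. Choose a holomorphic function that is nonzero at $x_0$ and vanishes at the other points of the fiber through $x_0$. After deleting its zero set, we may assume that this fiber is $\{x_0\}$. The open set $\beta(X)$ contains a Fubini-Study ball of some radius $\varepsilon>0$.

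Cover $\PP^n$ by finitely many open balls of radius $\varepsilon/2$. For large $d$, the hypersurfaces of degree $d$ that meet all these balls form a nonempty open set. A generic hypersurface of degree $d\ge3$ in $\PP^n$, $n\ge3$, is smooth and is preserved by no projective linear map other than the identity \cite{MM}. We can therefore choose an irreducible hypersurface $W$ with trivial projective stabilizer that avoids $\beta(x_0)$ and meets every ball of radius $\varepsilon$.

Let $F$ be an automorphism of $X\setminus\beta^{-1}(W)$. Then $\beta\circ F=U\circ\beta$, where $U$ is projective unitary and preserves $\beta(X)\setminus W$. Hence $U(W)$ is disjoint from $\beta(X)\setminus W$. It does meet $\beta(X)$, since $U$ is an isometry. So a nonempty open part of $U(W)$ lies in $W$, which gives $U(W)=W$ and $U=\operatorname{id}$. It follows that $F(x_0)=x_0$. As $\beta$ is injective near $x_0$, the map $F$ is the identity near $x_0$, and hence everywhere.
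\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Consider the family $X_R$, $R>1$. The proof of Proposition \ref{space4} shows that the Gram matrix of the displayed basis is $\|b\|^2_{L^2(B_R)}$ times a matrix independent of $R$. Thus, for $R<R'$, the Bergman metric of $X_R$ is the restriction of that of $X_{R'}$. The volume of $X_R$ in this metric is at most four times the volume of $\PP^n$. It is strictly increasing in $R$ by Proposition \ref{seed}(3).

Delete from each $X_R$ a hypersurface as in Lemma \ref{rigid}. By Lemma \ref{embed}, the result is biholomorphic to a pseudoconvex domain in $\C^n$. It has trivial automorphism group, and its Bergman metric and Bergman volume are those of $X_R$. The Bergman volume is a biholomorphic invariant, so these domains are pairwise inequivalent.

For $n\ge7$, the same argument applies to the domains $\varphi(Y_R)$ of Proposition \ref{space7}, whose Gram matrices factor in the same way.
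\end{proof}

\section{Automorphism groups of smooth domains, Proof of Theorem \ref{main2}}\label{smooth}

We use the affine rigidity theorem \cite[Theorem 1.1]{HMZ}: for $n\ge2$ and $q\ge1$, every biholomorphism between domains in $\C^n$ with Bergman space $\mathcal P_{\le q}$ is affine.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Automorphisms are affine, and they preserve Lebesgue measure because $\Omega$ has finite volume. After an affine change of coordinates, $\int_\Omega z_i\,dV=0$ and the matrix $\bigl(\int_\Omega z_i\bar z_j\,dV\bigr)$ is scalar. Then $\Aut(\Omega)=\{U\in U(n):U\Omega=\Omega\}$. This group is closed and contains every unitary map that preserves its orbits. If it were transitive on spheres, $\Omega$ would be the set of points whose norm lies in some interval. Finite volume would force $\Omega$ to be bounded, contradicting $\dim A^2(\Omega)<\infty$.
\end{proof}

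For (2), we prescribe moments and then repair small errors, a strategy used for Reinhardt domains in \cite{BGNX}. Step 1 is a form of the classical Markov moment problem \cite{KN}.

\begin{proof}[Proof of Theorem \ref{main2}(2)]
\emph{Step 1: spherical shells.} Put $\rho(r)=(1+r)^{-n-q-1}$. For each integer $i\ge0$, minimize
\[
\int_i^{i+1}\bigl(\max(g,0)-\rho g\bigr)\,dr
\]
over the real monic polynomials $g$ of degree $n+q+1$. The integrand is at least $\min(\rho,1-\rho)|g|$, so a minimizer exists. The functional is differentiable because $g$ has finitely many zeros. For a minimizer, the finite union of intervals $E_i=\{r\in(i,i+1):g(r)>0\}$ therefore satisfies
\[
\int_{E_i}r^j\,dr=\int_i^{i+1}r^j\rho(r)\,dr\qquad(0\le j\le n+q).
\]
Let $S$ be the interior of the closure of $\{z:|z|^2\in\bigcup E_i\}$. It is a smooth open set consisting of infinitely many bounded spherical shells and possibly a central ball. In polar coordinates, we find
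\begin{equation}\label{moments}
\int_S|z^\alpha|^2dV=\int_{\C^n}|z^\alpha|^2\rho(|z|^2)\,dV=\frac{\pi^n\alpha!\,(q-|\alpha|)!}{(n+q)!}\qquad(|\alpha|\le q).
\end{equation}
The integral over $S$ diverges for $|\alpha|=q+1$, and hence for all $|\alpha|>q$.

\emph{Step 2: correction of moments.} Fix a $G$-orbit $O$ in the unit sphere, and put $\Gamma=[0,\infty)\cdot O$. Since $G$ is not transitive, every orbit has real codimension at least two in $\C^n$. In particular, $\Gamma$ is a closed null set. Choose a smooth $G$-invariant function $\kappa\ge0$ on the unit sphere that vanishes near $O$ but not identically. Let $r_0,\ldots,r_q$ be the outer radii of $q+1$ shells.

Let $\mathcal H$ be the space of real-valued $G$-invariant linear combinations of the $z^\alpha\bar z^\gamma$ with $|\alpha|,|\gamma|\le q$. For small $h\in\mathcal H$, form $S_h$ from $S$ by moving each boundary sphere $|z|=r_i$ to
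\[
|z|=r_i+\kappa(\theta)h(r_i\theta),\qquad\theta=z/|z|.
\]
These changes take place in a fixed compact set $T$ disjoint from $\Gamma$. Define $\Psi(h)\in\mathcal H^*$ by $\Psi(h)g=\int_{S_h}g-\int_Sg$. The derivative of $\Psi$ at $0$ is the bilinear form
\[
(h,g)\longmapsto\sum_i r_i^{2n-1}\int\kappa(\theta)h(r_i\theta)g(r_i\theta)\,d\theta.
\]
It is positive definite. Indeed, a null vector $h$ vanishes on all $q+1$ spheres by analyticity. It then has $2q+2$ zeros on each real line through $0$, while its degree is at most $2q$. By the inverse function theorem, the image of $\Psi$ contains a neighborhood of $0$.

\emph{Step 3: connecting the shells.} Choose a $G$-invariant open set $V\supset\Gamma$ with $\overline V\cap T=\varnothing$ and $\int_V(1+|z|^2)^q$ as small as we wish. Let $\sigma$ be a radial defining function for $S$. Choose a smooth $G$-invariant $\chi\ge0$ that vanishes off $V$ and satisfies $\chi>\sigma$ on $\Gamma$. Let $\tau>1$ be a regular value of $\sigma/\chi$ on $\{\chi>0\}$. Since $d\chi=0$ wherever $\chi=0$, the set $\{\sigma<\tau\chi\}$ is smooth. Let $S'$ be its component containing the connected set $S\cup\Gamma$. Then $S'$ is a smooth $G$-invariant domain contained in $S\cup V$.

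\emph{Step 4: holes.} By admissibility, $G$ is the intersection of the stabilizers in $U(n)$ of its orbits. A descending chain of compact Lie groups stabilizes, so finitely many nonzero orbits $Ga_1,\ldots,Ga_l$ suffice. Rescale them to lie in distinct shells of $S$ that avoid $T$. For small $\varepsilon>0$, the tubes
\[
K_j(\varepsilon)=\{z:\operatorname{dist}(z,Ga_j)\le\varepsilon\}
\]
lie in these shells. Deleting them from $S'$ leaves a smooth domain, since the orbits have codimension at least two.

If $V$ and $\varepsilon$ are small enough, Step 2 provides a change inside $T$ that cancels the effect of Steps 3 and 4 on the integrals of all $g\in\mathcal H$. Fix such a $V$, and call the resulting smooth $G$-invariant domain $\Omega_\varepsilon$. Averaging over $G$ gives
\begin{equation}\label{gram}
\int_{\Omega_\varepsilon}z^\alpha\bar z^\gamma\,dV=\int_Sz^\alpha\bar z^\gamma\,dV\qquad(|\alpha|,|\gamma|\le q).
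\end{equation}

\emph{Step 5: the Bergman kernel.} Let $f\in A^2(\Omega_\varepsilon)$. By Hartogs' theorem, $f$ extends across the tubes. Its restriction to each distant shell also extends to the enclosed ball. Continuation along a ray in $\Gamma$ shows that all these extensions agree with $f$ near $0$. Hence $f$ is entire. Outside a large ball, $\Omega_\varepsilon$ contains $S$. There the monomials are orthogonal, and those of degree greater than $q$ have infinite norm. Thus $A^2(\Omega_\varepsilon)=\mathcal P_{\le q}$, and \eqref{moments} and \eqref{gram} give the stated kernel.

\emph{Step 6: biholomorphisms.} A biholomorphism $\Omega_\varepsilon\to\Omega_{\varepsilon'}$ has the form $Az+z_0$. The transformation law of the kernel gives the polynomial identity
\[
(1+|z|^2)^q=|\det A|^2(1+|Az+z_0|^2)^q.
\]
Comparing minima yields $z_0=0$ and $|\det A|=1$, so $A$ is unitary. It preserves each shell, and therefore maps $K_j(\varepsilon)$ onto $K_j(\varepsilon')$. The points of largest norm in $K_j(\varepsilon)$ form the set $(1+\varepsilon/|a_j|)Ga_j$. Hence $\varepsilon=\varepsilon'$, and $A$ preserves every $Ga_j$, so $A\in G$.
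\end{proof}

\begin{remark}\label{groups}
Every finite group $G\subset U(n)$ is admissible. Indeed, if $U$ preserves each orbit, then $\C^n$ is the finite union of the subspaces $\ker(U-g)$, so $U\in G$.

Now let $G\subset U(d)$ be any compact Lie group, and let $n>d^2$. Let $G$ act by left multiplication on the $d\times d$ matrices $\C^d\otimes\C^d$, and trivially on a complementary $\C^{n-d^2}$. A unitary map $U$ preserving each orbit is the identity on the complement and preserves every subspace $\C^d\otimes\xi$. On matrices, it is thus left multiplication by a single matrix, namely $U(I)\in G$. So this copy of $G$ is admissible.
\end{remark}

\section{The sandwich class, Proof of Proposition \ref{sandwich}}\label{last}

By the Sandwich Principle \cite[Theorem 1.2]{HMZ} and \cite[Theorem 2.1]{HK}, all domains between $D_{a,t_1}$ and $D_{a,t_2}$ have Bergman space $\mathcal P_{\le q}$, where $\frac{q+1}{n-1}<a\le\frac{q+2}{n-1}$. Biholomorphisms between them are therefore affine. When $q=1$, Lemma \ref{criterion} gives the curvature.

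\begin{proof}[Proof of Proposition \ref{sandwich}]
Take a smooth function equal to $1$ on $\overline{D_{a,t_1}}$ and to $0$ off $D_{a,t_2}$. For a regular value in $(0,1)$, let $D$ be the component of the strict superlevel set that contains $\overline{D_{a,t_1}}$. Since $D$ is smooth, its complement has countably many components.

Choose disjoint closed balls $K_0,\ldots,K_n\subset D\setminus\overline{D_{a,t_1}}$ whose centers are affinely independent over $\C$. Require their volumes to differ from one another and from those of all components of $\C^n\setminus D$. Then $\Omega=D\setminus\bigcup K_j$ is a smooth domain in the sandwich. Each automorphism is a volume-preserving affine map that permutes the components of the complement. It preserves each $K_j$, fixes each center, and is therefore the identity.

The countable set of ratios $\operatorname{Vol}(K)/\operatorname{Vol}(\Omega)$, where $K$ runs over the components of $\C^n\setminus\Omega$, is invariant under affine maps. Varying the radius of $K_0$ produces uncountably many values of $\operatorname{Vol}(K_0)/\operatorname{Vol}(\Omega)$. Each equivalence class accounts for only countably many of them, so uncountably many classes occur.
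\end{proof}

\end{document}
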